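\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\indiq{{\bf 1}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\W{\mathcal{W}}
\newcommand\PK{\mathcal{P}}
\renewcommand\P{\mathbb{P}}

\begin{document}
\title[A short proof of the fluctuation theorem for spiking neurons]{A short proof of the fluctuation theorem for mean field systems of spiking neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ leaky neurons which fire at a rate depending on their potential. Each spike sends the firing neuron back to $0$ and raises the other potentials by $h/N$. L\"ocherbach showed that the fluctuations of the empirical measure, together with those of finitely many potentials, converge in law to the unique solution of a linear system driven by Gaussian white noise. We give a short proof of this theorem, in the same weighted Sobolev spaces and with fewer hypotheses. Along the characteristics, the linear equation reduces to a scalar Volterra equation, so its solution is a bounded linear function of the driving path. This one deterministic fact gives the size of the fluctuations, the existence and uniqueness of the limit and, by the continuous mapping theorem, the convergence.

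\textbf{AMS Classification 2010:} 60F05; 60G55; 60G57; 92B20
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the central limit theorem for a mean field network of $N$ spiking neurons. Neuron $i$ has a membrane potential $X^{N,i}_t\ge0$, which decays at rate $\alpha>0$, and it fires with intensity $f(X^{N,i}_t)$. When it fires, its potential returns to $0$ and every other potential increases by $h/N$, where $h>0$.

The law of large numbers for this model and its close variants is due to \cite{aaee}, \cite{FL} and \cite{RT}, and the long time behavior of the limit is studied in \cite{CTV}. The fluctuations were determined by L\"ocherbach \cite{L}. Our purpose is to give a simpler proof of her theorem.

\subsection{The model}
Let $\pi^i$, $i\ge1$, be Poisson measures on $\R_+\times\R_+$ with Lebesgue intensity and let $X^i_0$, $i\ge1$, have law $g_0$, all these objects being independent. The potentials and the spike counts are given by
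\begin{equation}\label{eq:dyn}
\begin{aligned}
X^{N,i}_t&=X^i_0-\alpha\int_0^tX^{N,i}_s\,ds+\frac hN\sum_{j\ne i}Z^{N,j}_t-\int_0^tX^{N,i}_{s-}\,dZ^{N,i}_s,\\
Z^{N,i}_t&=\int_{[0,t]\times\R_+}\indiq_{\{z\le f(X^{N,i}_{s-})\}}\,\pi^i(ds,dz),\qquad 1\le i\le N.
\end{aligned}
\end{equation}
The limit neurons use the same initial values and the same Poisson measures:
\begin{equation}\label{eq:limit}
\begin{aligned}
\bar X^i_t&=X^i_0-\alpha\int_0^t\bar X^i_s\,ds+h\int_0^tg_s(f)\,ds-\int_0^t\bar X^i_{s-}\,d\bar Z^i_s,\\
\bar Z^i_t&=\int_{[0,t]\times\R_+}\indiq_{\{z\le f(\bar X^i_{s-})\}}\,\pi^i(ds,dz),
\end{aligned}
\end{equation}
where $g_s$ is the common law of the $\bar X^i_s$. We work under two assumptions.

\begin{ass}\label{ass:1}
$f\in C^6(\R_+,\R_+)$, and there is $q\ge0$ such that $|f^{(k)}(x)|\le C(1+x^q)$ for $0\le k\le4$ and $x\ge0$.
\end{ass}

\begin{ass}\label{ass:2}
The law $g_0$ is carried by a compact interval $[0,c_0]$.
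\end{ass}

Both are contained in the hypotheses of \cite{L}, where $q$ is also called $\alpha$. Those hypotheses further ask, among other things, that $f$ be convex and increasing and that $g_0$ have a $C^1$ density. As in \cite{L}, the limit neurons are part of the data of the problem; see \cite{aaee}, \cite{FL} for their construction. We use only that they are strong solutions of \eqref{eq:limit}, which includes the local integrability of $s\mapsto g_s(f)$. The fluctuations are
$$\eta^N_t=\sqrt N(\mu^N_t-g_t),\qquad U^{N,i}_t=\sqrt N(X^{N,i}_t-\bar X^i_t),\qquad\text{where }\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^{N,i}_t}.$$

The proof in \cite{L}, the only one we know of, follows the Hilbertian method of \cite{FFG}, \cite{FM} and \cite{Ch}. It starts from quantitative propagation of chaos, proves tightness in a scale of weighted Sobolev spaces, and identifies the limit points, using semimartingale characteristics for the potentials. Uniqueness is a separate argument, based on the regularity of the density of $g_t$ and on a Girsanov formula for the semigroup of \eqref{eq:limit}. The Yamada--Watanabe theorem concludes.

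We need none of these steps. Up to a term of rank one, the linearized dynamics is a transport equation with killing, whose solution is explicit. It can therefore be solved for every c\`adl\`ag forcing, with a bound in the uniform norm (Proposition \ref{prop:linear}). The process $\eta^N$ satisfies an equation of exactly this form, so it is bounded in probability and converges as soon as its forcing does. The potentials are treated path by path: with high probability $X^{N,i}$ and $\bar X^i$ fire at the same times, and then $U^{N,i}$ is given by a formula. The only central limit theorems we quote are the one for i.i.d.\ variables in a Hilbert space and the one for martingales in $\R^d$.

The ingredients have precedents. Writing fluctuations as a continuous image of a martingale is classical in finite dimension \cite[Chapter 11]{EK}, and was done for age distributions in queues by Kaspi and Ramanan \cite{KR} and by Reed and Talreja \cite{ReT}. Closest to our argument is that of Heesen and Stannat \cite{HS}, who replace tightness by a Volterra equation for nonlinear Hawkes processes, where there is no reset and the fluctuation is finite dimensional. Cormier, Tanr\'e and Veltz \cite{CTV} use the survival probability along the flow to obtain a Volterra equation for the limit firing rate. The spike count behind Lemma \ref{lem:apriori} is that of Fournier and L\"ocherbach \cite[Proposition 15]{FL}. The Fubini computation in Lemma \ref{lem:transport} is used in \cite[Section 3.2]{L} for the full semigroup, and the change of measure in Proposition \ref{prop:noise} is a standard device from the theory of stable convergence.

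\subsection{General notation}
We write $\eta(\varphi)$ for the action of a measure or a linear form on a function, and $D^*\eta(\varphi)=\eta(\varphi')$. Functions in $C^k_c$ have compact support in $[0,\infty)$ and need not vanish at $0$. The spaces $D$ of c\`adl\`ag paths carry the Skorokhod topology. The $\sigma$-field $\mathcal F_t$ is generated by the initial values and by the Poisson measures up to time $t$. Constants $C$ never depend on $N$.

\section{Main results}
\subsection{Weighted Sobolev spaces}
The Hilbert space $\W_0^{k,p}$ is the completion of $C_c^\infty$ for the norm given by
$$\|\varphi\|_{k,p}^2=\sum_{l=0}^k\int_0^\infty\frac{|\varphi^{(l)}(x)|^2}{1+x^{2p}}\,dx,$$
and $\W_0^{-k,p}$ is its dual. Cutting off and mollifying shows that $f\in\W_0^{4,p}$ when $p>q+\frac12$.

\subsection{Weak convergence of the fluctuations}
The generator of a limit neuron is
$$L_s\varphi=b_s\varphi'+fR\varphi,\qquad b_s(x)=hg_s(f)-\alpha x,\qquad R\varphi=\varphi(0)-\varphi.$$
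Let $\bar\eta_0$ be a centered Gaussian field with covariance $g_0(\varphi\psi)-g_0(\varphi)g_0(\psi)$. Let $M$ be a Gaussian white noise with intensity $ds\,g_s(dx)$; it is an orthogonal martingale measure. We take $\bar\eta_0$, $M$ and $(X_0^i,\pi^i)_{i\ge1}$ independent, and we put
$$W_t(\psi)=\int_0^t\!\!\int\sqrt{f(x)}\,\psi(x)\,M(ds,dx).$$
The following is the main theorem of \cite{L}.

\begin{theorem}\label{theo:main}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold, and let $n\ge1$ and $p>q+\frac12$.

{\rm(i)} The process $((U^{N,i})_{i\le n},\eta^N)$ converges in law in $D(\R_+,\R^n\times\W_0^{-4,p})$. Its limit $((\bar U^i)_{i\le n},\bar\eta)$ has paths in $D(\R_+,\R^n)\times C(\R_+,\W_0^{-4,p})$ and satisfies, for $i\le n$ and $\varphi\in\W_0^{5,p}$,
\begin{align}
\bar U^i_t={}&-\alpha\int_0^t\bar U^i_s\,ds+h\int_0^t\bar\eta_s(f)\,ds-\int_0^t\bar U^i_{s-}\,d\bar Z^i_s+hW_t(1),\label{eq:baru}\\
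\bar\eta_t(\varphi)={}&\bar\eta_0(\varphi)+\int_0^t\bar\eta_s(L_s\varphi)\,ds+h\int_0^tg_s(\varphi')\,\bar\eta_s(f)\,ds\label{eq:bareta}\\
&+W_t(R\varphi)+h\int_0^tg_s(\varphi')\,dW_s(1).\notag
\end{align}

{\rm(ii)} In this path space the solution of \eqref{eq:baru}--\eqref{eq:bareta} is unique, pathwise and in law, even if \eqref{eq:bareta} is imposed only for $\varphi\in C_c^\infty$.
\end{theorem}

\begin{remark}
1. Uniqueness is stated in \cite{L} under a polynomial lower bound on $f$ at infinity. We do not need it.

2. For $\varphi\in C_c^\infty$ we have $L_s\varphi\in\W_0^{4,p}$. This can fail for $\varphi\in\W_0^{5,p}$, but $\bar\eta_s$ will be seen to have compact support, so $\bar\eta_s(L_s\varphi)$ is still defined.

3. The factor $h$ in $b_s$ is missing from the first display of $L_s$ in \cite{L}; it is present in Section 3.2 there.
\end{remark}

\subsection{Plan of the paper}
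Section \ref{sec:linear} solves the linear equation for a deterministic forcing. Section \ref{sec:decomp} puts $\eta^N$ in this form, and Section \ref{sec:noise} proves that the forcing converges. Section \ref{sec:limit} treats the potentials and concludes. The Appendix states the classical theorems we quote and proves the a priori bound.

\section{Solution of the limit equation}\label{sec:linear}
\subsection{Preliminaries}
Fix $T>0$. By \eqref{eq:limit}, $0\le\bar X^i_t\le c_0+h\int_0^Tg_s(f)\,ds$ for $t\le T$. Since $\bar X^i$ almost surely does not jump at a given time, $t\mapsto g_t$ is weakly continuous and $t\mapsto g_t(f)$ is continuous. Put $f_*=\max_{[0,2h]}f$ and choose $K$ such that
\begin{equation}\label{eq:K}
K>2c_0+2hf_*T+h,\qquad K\ge c_0+h\int_0^Tg_s(f)\,ds,\qquad\alpha K\ge h\max_{s\le T}g_s(f).
\end{equation}
Let
$$Z^N_t=\frac1N\sum_{i=1}^NZ^{N,i}_t,\qquad\tau_N=\inf\{t:c_0+hZ^N_t>K-h\},\qquad G_N=\{\tau_N>T\}.$$
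As $X^{N,i}_t\le c_0+hZ^N_t$, all potentials stay in $[0,K]$ up to and including time $\tau_N$. On $G_N$ there are at most $NK/h$ spikes during $[0,T]$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:apriori}
$\P(G_N)\to1$ as $N\to\infty$.
\end{lemma}

We can thus work on a compact interval. Let $H^k$ be the Sobolev space $H^k([0,K])$, without boundary conditions, and let $H^{-k}$ be its dual. Their norms are $\|\cdot\|_k$ and $\|\cdot\|_{-k}$. Restriction of test functions to $[0,K]$ gives continuous injections
$$H^{-3}\subset H^{-4}\subset\W_0^{-4,p}.$$
Let $\PK$ be the compact space of probability measures on $[0,K]$, with the weak topology.

\begin{lemma}\label{lem:P}
The maps $m\mapsto m$ and $m\mapsto D^*m$ from $\PK$ to $H^{-3}$ are continuous, hence bounded. The distance $\|m-m'\|_{-4}$ metrizes $\PK$.
\end{lemma}

\begin{proof}
Since $\|\varphi\|_{C^2([0,K])}\le C\|\varphi\|_3$, both maps are Lipschitz for the $1$-Wasserstein distance, which metrizes $\PK$. The continuous injection of the compact space $\PK$ into $H^{-4}$ is a homeomorphism onto its image.
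\end{proof}

\subsection{Existence, uniqueness and stability}
We split the generator as
$$L_s\varphi=A_s\varphi+\varphi(0)f,\qquad A_s\varphi=b_s\varphi'-f\varphi.$$
For $0\le s\le t\le T$, the flow of $b$ and the propagator of $A$ are
\begin{align*}
y_{s,t}(x)&=e^{-\alpha(t-s)}x+h\int_s^te^{-\alpha(t-u)}g_u(f)\,du,\\
Q_{s,t}\varphi(x)&=\varphi(y_{s,t}(x))\exp\Big(-\int_s^tf(y_{s,u}(x))\,du\Big).
\end{align*}
Differentiating, and using $\partial_sy_{s,t}=-b_s\,\partial_xy_{s,t}$, we get
\begin{equation}\label{eq:kolmogorov}
\partial_tQ_{s,t}\varphi=Q_{s,t}A_t\varphi,\qquad\partial_sQ_{s,t}\varphi=-A_sQ_{s,t}\varphi.
\end{equation}
The map $y_{s,t}$ is affine with slope in $[e^{-\alpha T},1]$. It sends $[0,K]$ into itself by the last condition in \eqref{eq:K}. Hence the $Q_{s,t}$ are uniformly bounded operators on $H^4$. Moreover $y_{s,t}(x)\ge e^{-\alpha T}x$. So for $\varphi\in C_c^\infty$ the functions $Q_{s,t}\varphi$ are supported in a fixed compact set, and they depend continuously on $(s,t)$ in the $C^6$ norm.

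\begin{lemma}\label{lem:transport}
Let $\theta:[0,T]\to H^{-4}$ be bounded and measurable. The equation
\begin{equation}\label{eq:transport}
\zeta_t(\varphi)=\int_0^t\big[\zeta_s(A_s\varphi)+\theta_s(\varphi)\big]\,ds,\qquad\varphi\in C_c^\infty,\ t\le T,
\end{equation}
has exactly one bounded measurable solution $\zeta:[0,T]\to\W_0^{-4,p}$, namely
$$\zeta_t(\varphi)=\int_0^t\theta_s(Q_{s,t}\varphi)\,ds.$$
It belongs to $C([0,T],H^{-4})$.
\end{lemma}

\begin{proof}
Insert $Q_{s,t}\varphi=\varphi+\int_s^tQ_{s,u}A_u\varphi\,du$ in the formula for $\zeta$. Fubini's theorem then gives \eqref{eq:transport}.

The map $t\mapsto\nu\circ Q_{s,t}\in H^{-4}$ is continuous when $\nu$ is a Dirac mass, by Lemma \ref{lem:P}. Dirac masses span a dense subspace of $H^{-4}$, since only the zero function is annihilated by all of them. As the $Q_{s,t}$ are uniformly bounded, the continuity holds for every $\nu\in H^{-4}$. Thus $\zeta$ is continuous, by dominated convergence.

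For uniqueness, let $\zeta$ solve \eqref{eq:transport} with $\theta=0$. By mollification, the equation holds for all test functions in $C^5_c$. Fix $t$ and $\varphi\in C_c^\infty$, and set $\psi_s=Q_{s,t}\varphi$. By \eqref{eq:kolmogorov}, $\varphi=\psi_s-\int_s^tA_u\psi_u\,du$, where the integrand is continuous in $C^5$ and supported in a fixed compact set. Using the equation first for $\varphi$ and then for $A_u\psi_u$, we find
\begin{align*}
\zeta_t(\varphi)&=\int_0^t\zeta_s(A_s\psi_s)\,ds-\int_0^t\!\!\int_0^u\zeta_s(A_sA_u\psi_u)\,ds\,du\\
&=\int_0^t\zeta_s(A_s\psi_s)\,ds-\int_0^t\zeta_u(A_u\psi_u)\,du=0.\qedhere
\end{align*}
\end{proof}

The next result carries the whole proof. We allow a general path $m$ of probability measures because we shall use both $m=g$ and $m=\mu^N$.

\begin{proposition}\label{prop:linear}
Let $m:[0,T]\to\PK$ be measurable and let $\xi\in D([0,T],H^{-3})$. The equation
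\begin{equation}\label{eq:linear}
\eta_t(\varphi)=\xi_t(\varphi)+\int_0^t\big[\eta_s(L_s\varphi)+h\,m_s(\varphi')\,\eta_s(f)\big]\,ds,\qquad\varphi\in C_c^\infty,\ t\le T,
\end{equation}
has exactly one solution $\eta=\Gamma_m\xi$ in $D([0,T],\W_0^{-4,p})$. We have $\eta-\xi\in C([0,T],H^{-4})$, and \eqref{eq:linear} holds for all $\varphi\in H^5$. The map $\Gamma_m$ is linear, and
\begin{equation}\label{eq:stability}
\sup_{t\le T}\|(\Gamma_m\xi)_t\|_{-4}\le C\sup_{t\le T}\|\xi_t\|_{-3},
\end{equation}
where $C$ depends neither on $\xi$ nor on $m$.
\end{proposition}

\begin{proof}
Put $\kappa_s=\delta_0+hD^*m_s$ and $r_s=\eta_s(f)$. Equation \eqref{eq:linear} says that $\zeta=\eta-\xi$ solves \eqref{eq:transport} with $\theta_s=\xi_s\circ A_s+r_s\kappa_s$. This $\theta$ is bounded in $H^{-4}$, because the $A_s:H^4\to H^3$ are uniformly bounded. By Lemma \ref{lem:transport}, \eqref{eq:linear} is therefore equivalent to
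\begin{equation}\label{eq:mild}
\eta_t(\varphi)=\xi_t(\varphi)+\int_0^t\xi_s(A_sQ_{s,t}\varphi)\,ds+\int_0^t\kappa_s(Q_{s,t}\varphi)\,r_s\,ds,\qquad\varphi\in\W_0^{4,p}.
\end{equation}
The choice $\varphi=f$ gives the scalar Volterra equation
\begin{equation}\label{eq:volterra}
r_t=a_t+\int_0^t\kappa_s(Q_{s,t}f)\,r_s\,ds,\qquad a_t=\xi_t(f)+\int_0^t\xi_s(A_sQ_{s,t}f)\,ds.
\end{equation}
Conversely, if $r$ is a bounded measurable solution of \eqref{eq:volterra}, then \eqref{eq:mild} defines a path with $\eta-\xi\in C([0,T],H^{-4})$ and $\eta_t(f)=r_t$. This path solves \eqref{eq:linear}.

By Lemma \ref{lem:P}, the kernel of \eqref{eq:volterra} is bounded uniformly in $m$. Picard iteration and Gronwall's lemma give a unique bounded measurable solution, and
$$\sup_{t\le T}|r_t|\le C\sup_{t\le T}|a_t|\le C\sup_{t\le T}\|\xi_t\|_{-3}.$$
Inserting this in \eqref{eq:mild} yields \eqref{eq:stability}. Finally, the $L_s:H^5\to H^4$ are uniformly bounded, so \eqref{eq:linear} extends to $H^5$ by density.
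\end{proof}

The Picard iteration also shows that $(\Gamma_m\xi)_t$ is a measurable function of $(\xi_s)_{s\le t}$.

\section{Decomposition of the fluctuations}\label{sec:decomp}
Let $F_s(x)$, $s\le T\wedge\tau_N$, $x\in[0,K]$, be bounded and predictable, with values in a separable Hilbert space. We set
$$I^N_t(F)=\frac1{\sqrt N}\sum_{i=1}^N\int_0^{t\wedge\tau_N}F_s(X^{N,i}_{s-})\,\big(dZ^{N,i}_s-f(X^{N,i}_s)\,ds\big).$$
The summands are orthogonal martingales, so Doob's inequality gives
\begin{equation}\label{eq:doob}
\E\sup_{t\le T}\|I^N_t(F)\|^2\le4\,\E\int_0^{T\wedge\tau_N}\mu^N_s\big(f\|F_s\|^2\big)\,ds\le C\,\E\sup_{s,x}\|F_s(x)\|^2.
\end{equation}
The effect of a spike fired from potential $x$ is described by the $H^{-3}$-valued functions
$$J^N_s(x)=\delta_0-\delta_x+hD^*\mu^N_{s-},\qquad J_s(x)=\delta_0-\delta_x+hD^*g_s.$$
By Lemma \ref{lem:P}, they are bounded uniformly in $N$, and $J$ is continuous in $(s,x)$.

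\begin{proposition}\label{prop:decomp}
{\rm(a)} $\sup_N\E\big[\indiq_{G_N}\sup_{t\le T}\|\eta^N_t\|_{-4}^2\big]<\infty$.

{\rm(b)} For every continuous map $\Phi$ from $[0,T]\times\PK$ to a Hilbert space,
$$\sup_{t\le T\wedge\tau_N}\|\Phi(t,\mu^N_t)-\Phi(t,g_t)\|\to0\quad\text{in }L^2.$$

{\rm(c)} There are processes $\xi^N$ in $D([0,T],H^{-3})$ such that $\eta^N=\Gamma_g\xi^N$ on $G_N$ and
$$\sup_{t\le T}\|\xi^N_t-\eta^N_0-I^N_t(J)\|_{-3}\to0\quad\text{in probability.}$$
\end{proposition}

\begin{proof}
{\bf Step 1.} We work on $G_N$. If neuron $i$ fires at time $s\le T$, then $N\mu^N(\varphi)$ jumps by
$$R\varphi(X^{N,i}_{s-})+\sum_{j\ne i}\big[\varphi(X^{N,j}_{s-}+\tfrac hN)-\varphi(X^{N,j}_{s-})\big]=J^N_s(X^{N,i}_{s-})(\varphi)+e_s(\varphi).$$
Taylor's formula on $[0,K]$ gives
$$|e_s(\varphi)|\le\frac hN\|\varphi'\|_\infty+\frac{h^2}{2N}\|\varphi''\|_\infty\le\frac CN\|\varphi\|_3.$$
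There are at most $NK/h$ spikes, so $\rho^N_t=N^{-1/2}\sum_{s\le t}e_s$ satisfies $\|\rho^N_t\|_{-3}\le CN^{-1/2}$ for $t\le T$. Summing the jumps, compensating them and adding the leak, we obtain
\begin{align*}
\mu^N_t(\varphi)={}&\mu^N_0(\varphi)+\int_0^t\big[\mu^N_s(L_s\varphi)+h\mu^N_s(\varphi')\big(\mu^N_s(f)-g_s(f)\big)\big]\,ds\\
&+N^{-1/2}\big(I^N_t(J^N)+\rho^N_t\big)(\varphi).
\end{align*}
It\^o's formula for \eqref{eq:limit} gives $g_t(\varphi)=g_0(\varphi)+\int_0^tg_s(L_s\varphi)\,ds$. Subtracting and multiplying by $\sqrt N$ produces \eqref{eq:linear} with $m=\mu^N$. In other words,
\begin{equation}\label{eq:exact}
\eta^N=\Gamma_{\mu^N}\big(\eta^N_0+I^N(J^N)+\rho^N\big)\quad\text{on }G_N.
\end{equation}

{\bf Step 2.} By independence, $\E\|\eta^N_0\|_{-3}^2=\E\|\delta_{X^1_0}-g_0\|_{-3}^2\le C$. So (a) follows from \eqref{eq:exact}, \eqref{eq:stability} and \eqref{eq:doob}. With Lemma \ref{lem:apriori}, it shows that $\sup_{t\le T\wedge\tau_N}\|\mu^N_t-g_t\|_{-4}\to0$ in probability. This implies (b): by compactness and Lemma \ref{lem:P}, $\Phi$ is bounded and uniformly continuous for this distance.

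{\bf Step 3.} By \eqref{eq:exact}, on $G_N$ we have $\eta^N=\Gamma_g\xi^N$ with
$$\xi^N_t=\eta^N_0+I^N_t(J)+I^N_t(J^N-J)+\rho^N_t+h\int_0^t\eta^N_s(f)\,D^*(\mu^N_s-g_s)\,ds.$$
Put $\xi^N=0$ outside $G_N$. By (b), $\varepsilon_N=\sup_{s\le T\wedge\tau_N}\|D^*(\mu^N_s-g_s)\|_{-3}$ tends to $0$ in $L^2$. Hence $I^N(J^N-J)$ tends to $0$, uniformly on $[0,T]$ in probability, by \eqref{eq:doob}. So does the last integral, by (a), since its norm is at most $C\varepsilon_N\sup_{s\le T}\|\eta^N_s\|_{-4}$. This proves (c).
\end{proof}

\section{Convergence of the noise}\label{sec:noise}
Let $E$ be a separable Hilbert space and let $F:[0,T]\times[0,K]\to E$ be deterministic and continuous. Define, coordinate by coordinate in an orthonormal basis,
$$I_t(F)=\int_0^t\!\!\int\sqrt{f(x)}\,F_s(x)\,M(ds,dx).$$
Doob's inequality gives $\E\sup_{t\le T}\|I_t(F)\|^2\le4\int_0^Tg_s(f\|F_s\|^2)\,ds$. The same bound for the tails of the expansion shows that $I(F)$ is a continuous $E$-valued process.

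\begin{proposition}\label{prop:noise}
Let $Y$ be a measurable function of $(X^i_0,\pi^i)_{i\le n}$ with values in a Polish space $\mathcal Y$. Then $(Y,\eta^N_0,I^N(F))$ converges in law to $(Y,\bar\eta_0,I(F))$ in $\mathcal Y\times H^{-3}\times D([0,T],E)$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $F^d$ be the projection of $F$ on the first $d$ basis vectors. The range of $F$ is compact, so $F^d\to F$ uniformly. By \eqref{eq:doob},
$$\lim_{d\to\infty}\sup_N\E\sup_{t\le T}\|I^N_t(F)-I^N_t(F^d)\|^2=0,$$
and likewise for $I$. By (A3) of the Appendix, we may assume that $E=\R^d$.

{\bf Step 2.} Let $\hat\eta^N_0$ and $\hat I^N$ be obtained by deleting the terms $i\le n$ from the sums $\eta^N_0=N^{-1/2}\sum_i(\delta_{X^i_0}-g_0)$ and $I^N(F)$. The deleted parts are $O(N^{-1/2})$ in $L^2$, uniformly on $[0,T]$ by Doob's inequality. It is therefore enough to consider $(Y,\hat\eta^N_0,\hat I^N)$. The variable $\hat\eta^N_0$ is independent of $Y$, so $(Y,\hat\eta^N_0)\to(Y,\bar\eta_0)$ in law by (A1).

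The measures $\pi^i$, $i>n$, remain Poisson measures in the filtration $\mathcal G_t=\mathcal F_t\vee\sigma(\pi^1,\dots,\pi^n)$. Thus $\hat I^N$ is a $(\mathcal G_t)$-martingale. Its jumps are bounded by $CN^{-1/2}$. By Proposition \ref{prop:decomp}(b) and Lemma \ref{lem:apriori}, its predictable bracket satisfies
$$\langle\hat I^N\rangle_t=\int_0^{t\wedge\tau_N}\mu^N_s(fF_sF_s^\top)\,ds+O(1/N)\longrightarrow\int_0^tg_s(fF_sF_s^\top)\,ds$$
in probability. The limit is the covariance matrix of $I_t(F)$.

{\bf Step 3.} Let $\Phi:\mathcal Y\times H^{-3}\to[1,2]$ be continuous, and let $\P_N$ be the probability whose density with respect to $\P$ is proportional to $\Phi(Y,\hat\eta^N_0)$. This density is $\mathcal G_0$-measurable and at most $2$. Under $\P_N$, therefore, $\hat I^N$ is still a martingale with the same bracket, and the bracket still converges in probability. By (A2), the law of $\hat I^N$ under $\P_N$ converges to that of $I(F)$. So for bounded continuous $\Psi$,
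$$\E\big[\Phi(Y,\hat\eta^N_0)\,\Psi(\hat I^N)\big]\longrightarrow\E\,\Phi(Y,\bar\eta_0)\;\E\,\Psi(I(F)).$$
By linearity this holds for all bounded continuous $\Phi$, and (A4) concludes.
\end{proof}

\section{Characterization of the limit}\label{sec:limit}
It remains to express the potentials through the same noise. Let $\ell^i_t$ be the last jump time of $\bar Z^i$ in $[0,t]$, with $\ell^i_t=0$ if there is none. For $S\in D([0,T],\R)$ consider the equation
\begin{equation}\label{eq:reset}
u_t=-\alpha\int_{\ell^i_t}^tu_s\,ds+h\big(S_t-S_{\ell^i_t}\big).
\end{equation}
Variation of constants between successive spikes shows that its only c\`adl\`ag solution, on $[0,T]$ or on any initial subinterval, is
\begin{equation}\label{eq:Lambda}
\Lambda_t(\ell^i,S)=he^{-\alpha t}\big(V_t-V_{\ell^i_t}\big),\qquad V_t=e^{\alpha t}S_t-\alpha\int_0^te^{\alpha s}S_s\,ds.
\end{equation}
In particular $\sup_{t\le T}|\Lambda_t(\ell^i,S)|\le C\sup_{t\le T}|S_t|$. We apply this to the fluctuation of the spike count, $S^N_t=\sqrt N\big(Z^N_t-\int_0^tg_s(f)\,ds\big)$. On $G_N$,
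\begin{equation}\label{eq:SN}
S^N_t=I^N_t(1)+\int_0^t\eta^N_s(f)\,ds,\qquad t\le T.
\end{equation}
Hence $\sup_{t\le T}|S^N_t|$ is bounded in probability, by \eqref{eq:doob} and Proposition \ref{prop:decomp}(a).

\begin{lemma}\label{lem:U}
For fixed $i$, the probability that $U^{N,i}=\Lambda(\ell^i,S^N)$ on $[0,T]$ tends to $1$.
\end{lemma}

\begin{proof}
Let $\sigma_N$ be the first time at which $Z^{N,i}$ and $\bar Z^i$ differ. For $t<\sigma_N$, the two potentials agree at time $\ell^i_t$ and neither neuron fires during $(\ell^i_t,t]$. Subtracting \eqref{eq:limit} from \eqref{eq:dyn} on that interval gives \eqref{eq:reset} with $u=U^{N,i}$ and $S=S^N$. So $U^{N,i}=\Lambda(\ell^i,S^N)$ before $\sigma_N$, and we must show that $\P(\sigma_N\le T)\to0$.

Let $\Delta$ be the infimum of $|z-f(\bar X^i_{s-})|$ over the atoms $(s,z)$ of $\pi^i$ with $s\le T$. It does not depend on $N$. Almost surely no atom lies on the graph $z=f(\bar X^i_{s-})$, which is predictable and has Lebesgue measure zero. Moreover, only finitely many of these atoms have $z\le1+\max_{[0,K]}f$. Thus $\Delta>0$ almost surely.

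On $G_N\cap\{\sigma_N\le T\}$ there is an atom $(\sigma_N,z)$ with $z$ between $f(\bar X^i_{\sigma_N-})$ and $f(X^{N,i}_{\sigma_N-})$. Since $f$ is Lipschitz on $[0,K]$, on this event
$$\Delta\le CN^{-1/2}|U^{N,i}_{\sigma_N-}|\le CN^{-1/2}\sup_{t\le T}|S^N_t|.$$
The right-hand side tends to $0$ in probability, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
{\bf Step 1. Existence and uniqueness.} We have $I_t(1)=W_t(1)$ and
$$I_t(J)(\varphi)=W_t(R\varphi)+h\int_0^tg_s(\varphi')\,dW_s(1).$$
So on $[0,T]$, equation \eqref{eq:bareta} is \eqref{eq:linear} with $m=g$ and the continuous forcing $\bar\xi=\bar\eta_0+I(J)$. By Proposition \ref{prop:linear}, $\bar\eta=\Gamma_g\bar\xi$ is adapted, belongs to $C([0,T],H^{-4})$, and solves \eqref{eq:bareta} for all $\varphi\in H^5$, hence for all $\varphi\in\W_0^{5,p}$.

Consider two solutions in $C([0,T],\W_0^{-4,p})$ with the same initial value and the same noise. Almost surely their difference satisfies \eqref{eq:linear} with $m=g$ and $\xi=0$, first for countably many test functions and then, by $C^5$ approximation with a common compact support, for all of $C_c^\infty$. By Proposition \ref{prop:linear} it vanishes.

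Since $\bar S_t=W_t(1)+\int_0^t\bar\eta_s(f)\,ds$ is continuous, \eqref{eq:baru} sends $\bar U^i$ to $0$ at each jump of $\bar Z^i$ and is equivalent to \eqref{eq:reset} with $S=\bar S$. Its unique solution is $\bar U^i=\Lambda(\ell^i,\bar S)$.

By uniqueness, the solutions obtained for different $T$ are consistent and define a solution on $\R_+$. It is a fixed measurable function of $\bar\eta_0$, $W$ and $(\bar Z^i)_{i\le n}$, so its law is unique too. This proves (ii).

{\bf Step 2. Convergence.} Let $\mathcal Y$ be the closed subset of $D([0,T],[0,T]^n)$ of paths with nondecreasing coordinates. Define the measurable map
\begin{gather*}
\Theta:\mathcal Y\times D([0,T],H^{-3}\times\R)\to D([0,T],\R^n\times H^{-4}),\\
\Theta(l,\xi,w)=\big((\Lambda(l^i,S))_{i\le n},\eta\big),\qquad\eta=\Gamma_g\xi,\quad S_t=w_t+\int_0^t\eta_s(f)\,ds.
\end{gather*}
It is continuous at every point where $(\xi,w)$ is a continuous path. Indeed, if $(l_k,\xi_k,w_k)$ converges to such a point, then $(\xi_k,w_k)$ converges uniformly. By \eqref{eq:stability}, the corresponding $\eta_k$ and $V_k$ converge uniformly, and their limits are continuous. Choose time changes $\lambda_k$ tending uniformly to the identity such that $l_k\circ\lambda_k\to l$ uniformly. Then \eqref{eq:Lambda} shows that $\Theta(l_k,\xi_k,w_k)\circ\lambda_k\to\Theta(l,\xi,w)$ uniformly.

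Apply Proposition \ref{prop:noise} with $Y=\ell=(\ell^i)_{i\le n}$ and $F=(J,1)$. Together with Proposition \ref{prop:decomp}(c), it shows that $(\ell,\xi^N,I^N(1))$ converges in law to $(\ell,\bar\xi,W(1))$. By the continuous mapping theorem,
$$\Theta(\ell,\xi^N,I^N(1))\longrightarrow\Theta(\ell,\bar\xi,W(1))=\big((\bar U^i)_{i\le n},\bar\eta\big)\quad\text{in law.}$$
By Proposition \ref{prop:decomp}(c), \eqref{eq:SN} and Lemma \ref{lem:U}, the left-hand side equals $((U^{N,i})_{i\le n},\eta^N)$ with probability tending to $1$. Since $H^{-4}$ embeds continuously in $\W_0^{-4,p}$, we obtain convergence in law in $D([0,T],\R^n\times\W_0^{-4,p})$. As $T$ is arbitrary, (A5) gives (i).
\end{proof}

\section{Appendix}
\subsection{Classical results on weak convergence}
We have used the following textbook facts.

\smallskip
(A1) If $\chi_1,\chi_2,\dots$ are i.i.d., centered and square integrable in a separable Hilbert space, then $N^{-1/2}\sum_{i\le N}\chi_i$ converges in law to the centered Gaussian variable with the same covariance \cite[Chapter 10]{LT}.

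\smallskip
(A2) Let $\mathcal M^N$ be square integrable martingales in $\R^d$, possibly on different probability spaces, starting from $0$ and with jumps bounded by constants tending to $0$. Suppose that their predictable brackets are continuous and converge in probability, at each time $t$, to a continuous deterministic function $\Sigma(t)$. Then $\mathcal M^N$ converges in law to the continuous centered Gaussian process with independent increments and covariance $\Sigma(t)$ \cite[Theorem 7.1.4]{EK}.

\smallskip
(A3) In a separable metric space, suppose that $\chi_{N,d}\to\chi_{\infty,d}$ in law for each $d$ and that $\chi_{\infty,d}\to\chi$ in law. If $\lim_d\limsup_N\P(\operatorname{dist}(\chi_{N,d},\chi_N)>\varepsilon)=0$ for all $\varepsilon>0$, then $\chi_N\to\chi$ in law \cite[Theorem 3.2]{B}.

\smallskip
(A4) On a product of two Polish spaces, weak convergence to a probability measure can be tested on products of bounded continuous functions of each variable \cite[Proposition 3.4.6]{EK}.

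\smallskip
(A5) For c\`adl\`ag processes with values in a Polish space, convergence in law of the restrictions to $[0,T]$ for every $T$ implies convergence in law on $\R_+$; see \cite[Section 16]{B} and \cite[Section 2]{Wh}.

\subsection{Proof of Lemma \ref{lem:apriori}}
Call a spike \emph{low} if it is fired from a potential at most $2h$, and \emph{high} otherwise. The number of low spikes in $[0,T]$ is at most $\Pi_N=\sum_{i\le N}\pi^i([0,T]\times[0,f_*])$.

The total potential $\sum_iX^{N,i}$ is nonnegative, starts below $Nc_0$ and does not increase between spikes. A low spike raises it by at most $h$, and a high spike lowers it by at least $h$. Hence there are at most $Nc_0/h+\Pi_N$ high spikes. In particular \eqref{eq:dyn} does not explode, and
$$c_0+hZ^N_T\le2c_0+2h\,\Pi_N/N.$$
By the law of large numbers, the right-hand side tends to $2c_0+2hf_*T$, which is less than $K-h$ by \eqref{eq:K}. \qed

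\end{document}
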